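# Ground-Complete Term Rewriting for the Rational Numbers without Hidden Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field of rational numbers, made total by putting $0^{-1}=0$, has a finite equational specification without hidden functions. Bergstra and Tucker, who proved this in 2007, asked whether such a specification can be a complete term rewriting system. We give an affirmative answer, with confluence understood on closed terms. We construct a finite left-linear system over the field operations alone that terminates on all terms and rewrites every closed term to the continued fraction of its value. The system is first designed as a program whose rules carry constraints and whose variables stand for values only. Both features are then eliminated without enlarging the signature. We also show that no solution of the problem can be orthogonal.

## 1 Introduction

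Let $\mathbb Q_0$ be the algebra of rational numbers over the signature $\Sigma=\{0,1,+,\cdot,-,{}^{-1}\}$, where $0^{-1}=0$. Bergstra and Tucker [8] showed that $\mathbb Q_0$ is the initial algebra of finitely many equations over $\Sigma$. Their abstract ends with the following problem, which is raised again in [4].

> Does there exist an equational specification of the field operations on the rationals without hidden functions that is a complete term rewriting system?

If hidden functions are allowed, every computable data type has such a specification [7]. The known specifications of $\mathbb Q_0$ without them [3, 5, 8] contain the commutative laws and do not terminate.

In this paper we construct a finite system over $\Sigma$ that is terminating, is confluent on closed terms, and has the initial algebra $\mathbb Q_0$. This solves the problem when completeness refers to the closed terms from which the initial algebra is built. That notion is called *ground-completeness* in [6]. Our system is not confluent on terms with variables, and the variant of the problem that demands this remains open.

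There are two difficulties. First, the arguments of an operation can always be normalized before the operation is evaluated. A subcomputation therefore has only one field operation and at most two numbers in which to keep its state. Second, a variable in a rule cannot be confined to its intended instances. The rule $(p+1)\cdot(p+1)^{-1}\to1$ is correct for every positive integer $p$, but it also matches when $p$ is $-1$.

We borrow a distinction from the semantics of logically constrained rewriting given by Aoto, Nishida and Schöpf [1]. They separate *logical variables*, which may be instantiated by values only, from ordinary variables, which range over an algebra extending the values. We use a similar separation to divide the problem. Termination is proved with all variables treated as logical, so that a counter really is an integer. Validity is proved with all variables ordinary, so that the same counter ranges over the extension $\mathbb Q$ of $\mathbb Z$. A general translation then shows that these two proofs suffice.

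Our contributions are as follows (see Figure 1).

1. We introduce constrained programs over $\mathbb Q_0$ and show that their constraints can be eliminated (Theorem 3.3).
2. We show that the restriction to values can be eliminated too, giving termination under every strategy (Theorem 3.5).
3. We give a well-founded constrained program for rational arithmetic (Theorem 4.9), and hence the desired rewrite system (Theorem 5.1).
4. We prove that every solution has an overlap below the root (Theorem 5.2).

$$
\boxed{\begin{array}{c}\text{constrained program}\\ \text{(Theorem 4.9)}\end{array}}
\xrightarrow{\ \text{Theorem 3.3}\ }
\boxed{\text{plain program}}
\xrightarrow{\ \text{Theorem 3.5}\ }
\boxed{\text{ground-complete system}}
$$

**Figure 1.** The steps of the construction.

Section 2 fixes the normal forms. Section 3 treats programs and the two eliminations, and Section 4 presents the program for arithmetic. Section 5 derives the main theorem and discusses its limits. Related work and conclusions follow in Sections 6 and 7. Three arithmetical lemmas are only sketched in the text and are proved in full in the appendix.

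## 2 Preliminaries

We use the standard terminology for term rewrite systems (TRSs, for short) [2]. All terms are over $\Sigma$. We write $s-t$ for $s+(-t)$ and $s^2$ for $s\cdot s$. The value in $\mathbb Q_0$ of a ground (that is, closed) term $t$ is $[\![t]\!]$. A rule is *valid* if its two sides agree in $\mathbb Q_0$ for all rational values of its variables.

Each $q\in\mathbb Q$ has a *numeral* $\underline q$. For integers, put $\underline0=0$ and $\underline1=1$, and for $p\ge1$ put $\underline{p+1}=\underline p+1$ and $\underline{-p}=-\underline p$. If $q\notin\mathbb Z$, write $q=n+1/t$ with $n\in\mathbb Z$ and $t>1$, and put

$$
\underline q=\underline t^{-1}\quad\text{if }n=0,\qquad\qquad \underline q=\underline n+\underline t^{-1}\quad\text{if }n\ne0 .
$$

The recursion ends because $t$ has a smaller denominator than $q$. Numerals contain no multiplication symbol, and their subterms are numerals. We usually identify a number with its numeral. A non-integer numeral is written $n\oplus f$, where $0<f<1$. This means $n+f$ if $n\neq0$, and $f$ if $n=0$.

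A *call* is a term $\mathsf o(v_1,\dots,v_k)$, where $\mathsf o$ is a non-constant symbol and the $v_i$ are numerals. It is *trivial* if it is itself a numeral or has one of the forms $1\cdot v$ and $v\cdot1$. The *calls of* a ground term $t$ are the calls $\mathsf o([\![t_1]\!],\dots,[\![t_k]\!])$ for the non-constant subterms $\mathsf o(t_1,\dots,t_k)$ of $t$.

The *$d$-prefix* of a ground term is obtained by replacing its subterms at depth $d$ by distinct variables, the root having depth $0$. Up to renaming, there are finitely many $d$-prefixes.

**Lemma 2.1.** *The 3-prefix of a call determines whether the call is a numeral and whether it is trivial.*

*Proof.* The calls that are numerals are $p+1$ and $-p$ for positive integers $p$, $t^{-1}$ for $t>1$, and $n+f$ for integers $n\ne0$ and $0<f<1$. A numeral is a positive integer iff it is $1$ or has the form $x+1$. It is a negative integer iff its root is $-$, and it lies in $(0,1)$ iff its root is ${}^{-1}$. It exceeds $1$ iff its root is $+$ and the root of its left argument is not $-$. These tests, and the test for an argument $1$, inspect a call only to depth $2$. ∎

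We need a test for zero that does not multiply large numbers. Define

$$
\theta(y)=y^{-1}+\bigl(1+(y-1)^{-1}\bigr)^{-1},\qquad
\delta(y)=\bigl((\theta(y)-1)\cdot(\theta(y)-2)\bigr)\cdot2^{-1}.
$$

**Lemma 2.2.** *In $\mathbb Q_0$ we have $\theta(0)=0$, $\theta(1)=2$, and $\theta(y)=1$ for all other $y$. Hence $\delta(0)=1$, and $\delta(y)=0$ for $y\ne0$.*

*Proof.* The first two values are computed directly. For $y\notin\{0,1\}$, the two summands of $\theta(y)$ are $1/y$ and $(y-1)/y$. ∎

## 3 Constrained Programs and Their Translation

This section reduces the problem to finding a recursive definition of the field operations that terminates under call-by-value evaluation.

### 3.1 Programs and Well-Foundedness

A *conditional term* is either a term or an expression

$$\mathbf{if}\ e=0\ \mathbf{then}\ r_1\ \mathbf{else}\ r_2,$$

where $e$ is a term and $r_1,r_2$ are conditional terms. Its value has the obvious meaning. The calls of a ground expression of this form are the calls of $\delta(e)$ together with the calls of the branch selected by $[\![e]\!]$.

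**Definition 3.1 (program).** A *constrained program* of depth $d\ge3$ consists of one rule $\ell\to r$ for each $d$-prefix $\ell$ of a non-trivial call. Here $r$ is a conditional term whose variables occur in $\ell$, and the rule is required to be valid. The program is *plain* if all its right-hand sides are terms.

By Lemma 2.1, a non-trivial call matches exactly one left-hand side, and a trivial call matches none.

**Definition 3.2 (well-foundedness).** For calls $\gamma,\gamma'$, write $\gamma\succ\gamma'$ if $\gamma=\ell\sigma$ for a rule $\ell\to r$ and $\gamma'$ is a call of $r\sigma$. A call *converges* if no infinite $\succ$-chain starts at it. A ground term *converges* if all its calls do. The program is *well-founded* if every call converges.

A rule can be read as a finite family of constrained equations $\Pi X.\,\ell\approx r\ [\varphi]$ in the style of [1], one for each branch, with numerals as values. In Definition 3.2 all variables are logical, since $\sigma$ maps them to numerals. The validity required in Definition 3.1 concerns all rational values of the variables, including those that arise from no call.

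### 3.2 Elimination of Constraints

A conditional is easily expressed using $\delta$, but then both branches are evaluated. We arrange that the unselected branch is evaluated only at zero.

**Theorem 3.3.** *If there is a well-founded constrained program, then there is a well-founded plain program.*

*Proof.* For a term $r$ put $r^\circ=r$. For $r=\mathbf{if}\ e=0\ \mathbf{then}\ r_1\ \mathbf{else}\ r_2$, let $\alpha=\delta(e)$ and $\beta=1-\delta(e)$, and put

$$
r^\circ=\alpha\cdot r_1^\circ[x:=\alpha\cdot x]+\beta\cdot r_2^\circ[x:=\beta\cdot x],
$$

where the substitutions apply simultaneously to all variables $x$. By Lemma 2.2, $r$ and $r^\circ$ always have the same value.

Let $Z$ be the finite set of calls of the terms $1-0$, $1-1$ and $s^\circ[x:=0]$, where $s$ ranges over the branches, at any nesting depth, that occur in the program. Say that a call is *harmless* if it is trivial, belongs to $Z$, or has one of the forms $0\cdot v$, $v+0$, $0+v$.

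Let $\sigma$ map variables to numerals. We claim that each call of $r^\circ\sigma$ is harmless or is a call of $r\sigma$. The proof is by induction on $r$. The calls of $\alpha\sigma$ are calls of $r\sigma$. The selected branch is evaluated at the values $x\sigma$, so the induction hypothesis applies to it. The other branch is evaluated at $0$, so its calls are in $Z$. The remaining calls form $\beta$, multiply by $0$ or $1$, or add $0$. This proves the claim.

Choose $d'$ larger than the depth of the program and of every member of $Z$. Then harmlessness depends only on the $d'$-prefix, and each member of $Z$ is its own $d'$-prefix. Define a plain program of depth $d'$ as follows.

- The prefix of a non-trivial harmless call is rewritten to its value if the call is in $Z$. Otherwise it is rewritten by an instance of $0\cdot x\to0$, $x+0\to x$ or $0+x\to x$.
- The prefix of any other non-trivial call is $\ell\tau$ for an old rule $\ell\to r$. It is rewritten to $r^\circ\tau$.

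These rules are valid, and harmless calls now have only trivial successors. An infinite chain would therefore avoid harmless calls. By the claim it would be a chain of the old program, which is impossible. ∎

### 3.3 Elimination of Logical Variables

A well-founded plain program need not terminate as a TRS, because a rule may fire on arguments that only look like numerals near the root. We control this with the two kinds of trivial product. The context $1\cdot\square$ hides a term until it has been evaluated. The context $\square\cdot1$ rebuilds a term from its leaves.

**Definition 3.4 (the TRS of a program).** Define

$$
\lceil x\rceil=x\cdot1,\quad \lceil0\rceil=0,\quad \lceil1\rceil=1,\quad
\lceil\mathsf o(r_1,\dots,r_k)\rceil=1\cdot\mathsf o(\lceil r_1\rceil,\dots,\lceil r_k\rceil).
$$

For a plain program $\mathcal P$, the TRS $\mathcal R_{\mathcal P}$ has the following rules.

- **(W)** $1\cdot s\to s$ for each 3-prefix $s$ of a numeral.
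- **(V)** $s\cdot1\to\lceil s\rceil$ for each $s\in\{0,\ x+y,\ -x,\ x^{-1}\}$.
- **(P)** $\ell\to\lceil r\rceil$ for each rule $\ell\to r$ of $\mathcal P$.

**Theorem 3.5.** *Let $\mathcal P$ be a well-founded plain program. Then $\mathcal R_{\mathcal P}$ is a finite, left-linear, terminating TRS with valid rules, and its ground normal forms are exactly the numerals.*

*Proof.* Finiteness, left-linearity and validity are immediate. A numeral contains neither a product nor a non-trivial call, so it is irreducible. In any other ground term, a minimal subterm that is not a numeral is a call, and one of (W), (V), (P) applies to it.

It remains to prove termination. We use two observations.

- (a) In every left-hand side, the arguments of the root are neither variables nor products.
- (b) No rule (P) applies at the root of a term $1\cdot t$ or $t\cdot1$.

A ground term is *good* if it is terminating and each of its reducts, itself included, is a numeral or a product. It is *tame* if it is terminating and each of its reducts that matches a 3-prefix of a numeral is a numeral. Numerals and reducts of good terms are good, and good terms are tame. A call $\mathsf o(\vec v)$ is *safe* if $\mathsf o(\vec s)$ is tame for all good terms $\vec s$ with values $\vec v$.

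*Step 1: if $t$ is tame, then $1\cdot t$ is good.* By (b) and the form of (V), the first root step in a reduction of $1\cdot t$ must use (W). By tameness, its result is a numeral.

*Step 2: a call $\gamma=\mathsf o(\vec v)$ is safe if all its one-step reducts are good.* Let $\vec s$ be good terms with values $\vec v$, and let $\vec s\to^*\vec s\,'$. Suppose that $\mathsf o(\vec s\,')$ matches a left-hand side or a 3-prefix of a numeral. By (a), or because numerals contain no products, no $s_i'$ is a product. So all $s'_i$ are numerals, and $\mathsf o(\vec s\,')=\gamma$. Hence a first root step yields a good term. If $\mathsf o(\vec s\,')$ matches a 3-prefix of a numeral, then it is a numeral by Lemma 2.1. Thus $\mathsf o(\vec s)$ is tame. In particular, calls that are numerals are safe.

*Step 3: let $r$ be a term and $\sigma$ a ground substitution. If all calls of $r\sigma$ are safe, and $x\sigma\cdot1$ is good for each variable $x$ of $r$, then $\lceil r\rceil\sigma$ is good.* Use induction on $r$. Variables and constants are clear. For $r=\mathsf o(\vec r)$, the terms $\lceil r_i\rceil\sigma$ are good and have the values $[\![r_i\sigma]\!]$. Applying $\mathsf o$ to them gives a tame term by safety, and Step 1 applies.

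*Step 4: $v\cdot1$ is good for every numeral $v$.* Use induction on the term $v$. The only one-step reduct of $v\cdot1$ is $0$, $1$, or $\lceil\mathsf o(\vec x)\rceil\sigma$ with $\mathsf o(\vec x)\sigma=v$. All calls of $v$ are numerals, so Steps 2 and 3 show that this reduct is good.

*Step 5: every call is safe.* Use induction along $\succ$ and apply Step 2. Rule (W) rewrites a call to a numeral. Rule (V) gives a good term by Step 4. Rule (P) gives $\lceil r\rceil\sigma$, where $\sigma$ maps variables to numerals and the calls of $r\sigma$ are safe by the induction hypothesis. This term is good by Steps 3 and 4.

*Step 6: $t\cdot1$ is good for every terminating ground term $t$.* Use induction on $t$ along the union of rewriting and the proper subterm relation, which is well-founded on terminating terms. It suffices to show that all one-step reducts of $t\cdot1$ are good. For $t'\cdot1$ with $t\to t'$ this is the induction hypothesis. By (b), a root step gives $0$, $1$, or $\lceil\mathsf o(\vec x)\rceil\sigma$, where the $x_i\sigma$ are proper subterms of $t$. The last term is good by the induction hypothesis and Steps 3 and 5.

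Finally, suppose that some term is non-terminating. Substituting $0$ for its variables, we obtain a ground one. Choose a non-terminating ground term whose proper subterms terminate. An infinite reduction of it has a first root step, in which the arguments of the redex, and hence the instances of all variables, are terminating. Rule (W) returns one of these arguments. Rules (V) and (P) return a good term by Steps 3, 5 and 6. Both cases are contradictory. ∎

## 4 A Constrained Program for Rational Arithmetic

We now construct a well-founded constrained program. The main task is to add two non-integers. In a call $(n\oplus f)+(m\oplus g)$, the integer parts can be changed freely, because it is easy to correct the result afterwards. We use them as the two counters of a search.

### 4.1 Auxiliary Terms

The following classical polynomial [9] will provide certificates that an integer is non-zero. Put

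$$G(x)=\bigl((x^2-13)\cdot(x^2-17)\cdot(x^2-221)\bigr)^2 .$$

**Lemma 4.1.** *We have $G(x)>0$ for all $x\in\mathbb Q$. For every integer $M\ge1$ there is an integer $s$ with $0\le s<M$ and $M\mid G(s)$.*

*Proof (Sketch).* None of $13,17,221$ is a rational square, but modulo each prime power one of them is a square. ∎

An *integer term* is built from variables, $0$ and $1$ by $+$, $\cdot$, $-$ and the operation $s\mapsto\delta(s^2)$. It takes integer values at integer arguments.

**Lemma 4.2.** *For every term $s$ there are integer terms $N_s,D_s$ in the variables of $s$ such that $D_s>0$ and $s=N_s\cdot D_s^{-1}$ for all rational values of the variables.*

*Proof (Sketch).* Calculate with fractions, using $\delta$ to treat the inverse of zero. ∎

We write $\mathrm{frac}(s)$ for the term $N_s\cdot D_s^{-1}$. Next, Hua's identity [13] lets us multiply by $i^2$ using only addition, negation and inversion. Put

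$$
H_i(y)=\bigl(i^{-1}-(y^{-1}+i)^{-1}\bigr)^{-1}-i,\qquad
K_i(z)=\Bigl(\bigl(i^{-1}-(z+i)^{-1}\bigr)^{-1}-i\Bigr)^{-1}.
$$

**Lemma 4.3.** *For every $i\in\mathbb Q$, the maps $H_i$ and $K_i$ are mutually inverse permutations of $\mathbb Q$. If $i\ne0$, then $H_i(y)=i^2y$ for $y\notin\{0,-1/i\}$, and $K_i(z)=z/i^2$ for $z\notin\{0,-i\}$.*

*Proof (Sketch).* Translations, negation and total inversion are permutations. The formulas follow by calculation. ∎

The *complete quotients* $u_1,u_2,\dots$ of $u=u_0\in\mathbb Q$ are defined by $u_{k+1}=1/(u_k-\lfloor u_k\rfloor)$, as long as $u_k\notin\mathbb Z$. They exceed $1$. The numerator of $u_{k+1}$ is the denominator of $u_k$, so the numerators of $u_1,u_2,\dots$ strictly decrease.

A non-integer $u$ is *long* if $u_{11}$ exists, and *short* otherwise. The numeral of the fractional part of a long number is

$$
\bigl(a_1+\bigl(a_2+\cdots+(a_{10}+x^{-1})^{-1}\cdots\bigr)^{-1}\bigr)^{-1}, \tag{1}
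$$

where the $a_k$ are positive integers and $x=u_{11}$ is called the *tail*. The fractional part of a short number has one of finitely many similar forms, in which all variables stand for positive integers.

### 4.2 The Rules and Their Validity

The program is given by an ordered list of rule schemes. In them, $a,n,m$ stand for integers, $p$ for a positive integer, $b,c$ for integers $\ge2$, $t$ for a number $>1$, $f,g$ for numbers in $(0,1)$, and $u,v$ for arbitrary numerals. The letter $\ell$ denotes the left-hand side of the scheme in which it occurs. If the summand $n$ of $n\oplus f$ is absent, then $n$ is replaced by $0$ on the right.

All these conventions, and all side conditions below, depend only on a prefix of bounded depth. Fix a sufficiently large $d$. For each $d$-prefix of a non-trivial call, the program contains the corresponding instance of the *first* applicable scheme. The conventions and side conditions thus only select a scheme. They may not be assumed when its validity is checked.

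**Base calls.** Each non-trivial call of $\delta(0)$, $\delta(1)$ or $\delta(2)$ is rewritten to its value.

**Elementary rules.**

$$
\begin{array}{lll}
-0\to0 & -(-p)\to p & n+0\to n\\
0+1\to1 & (-1)+1\to0 & (-(p+1))+1\to-p\\
n+(p+1)\to(n+p)+1\quad & n+(-p)\to-((-n)+p)\quad & 0+f\to f\\
(n\oplus f)+m\to(n+m)+f\quad & m+(n+f)\to(m+n)+f\quad & \\
0^{-1}\to0 & 1^{-1}\to1 & (t^{-1})^{-1}\to t
\end{array}
$$

**Signs, division and multiplication.**

$$
\begin{array}{lll}
\text{(S1)}& -(n\oplus t^{-1})\to\mathbf{if}\ \theta(t)-1=0\ \mathbf{then}\ ((-n)-1)+(1+(t-1)^{-1})^{-1}\ \mathbf{else}\ \ell\\
\text{(S2)}& v^{-1}\to-((-v)^{-1}) & (v<0)\\
\text{(D1)}& a\cdot b^{-1}\to\mathbf{if}\ b^2=0\ \mathbf{then}\ 0\ \mathbf{else}\ 1+(a-b)\cdot b^{-1} & (a>1)\\
\text{(D2)}& a\cdot b^{-1}\to\mathbf{if}\ b^2=0\ \mathbf{then}\ 0\ \mathbf{else}\ (-1)+(b\cdot(a+b)^{-1})^{-1} & (a<0)\\
\text{(M1)}& 0\cdot v\to0\qquad (p+1)\cdot v\to p\cdot v+v\qquad (-p)\cdot v\to-(p\cdot v)\\
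\text{(M2)}& (n\oplus t^{-1})\cdot v\to n\cdot v+(t\cdot v^{-1})^{-1}
\end{array}
$$

All remaining non-trivial calls have the form $\ell=(n\oplus f)+(m\oplus g)$. From now on $f$ and $g$ are written out with their own variables, as in (1). The term

$$
\mathrm{go}(s,s')=\bigl((s+f)+(s'+g)\bigr)+\bigl((n+m)-(s+s')\bigr)
$$

moves the counters to $(s,s')$ and has the same value as $\ell$.

**Search for a certificate (U).** Suppose that $f=b^{-1}$ and $g=(1+c^{-1})^{-1}$. Put $M=b\cdot c$ and

$$e=\bigl(G(m+M)+(n+2)\cdot M\bigr)^2+\bigl((c+1)-b\bigr)^2 .$$

The right-hand side is given by the following table.

| Counters | Right-hand side |
|---|---|
| $n=0$ | $\mathrm{go}(1,\,G(0))$ |
| $n>0,\ m>0$ | $\mathrm{go}(n,\,m-M)$ |
| $n>0,\ m<0$ | $\mathrm{go}(n+1,\,G(n))$ |
| $n>0,\ m=0$ | $\mathrm{go}(-1,\,G(n-1)+(n-1))$ |
| $n<0,\ m\ge0$ | $\mathrm{go}(n-1,\,m-M)$ |
| $n<0,\ m<0$ | $\mathbf{if}\ e=0\ \mathbf{then}\ (n+m)+1\ \mathbf{else}\ (n+m)+\mathrm{frac}(f+g)$ |

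**Two short summands (A1).** In this case $\ell\to(n+m)+\mathrm{frac}(f+g)$.

**A short and a long summand (A2).** If $u$ is short and $v$ is long, then $u+v\to v+u$.

**Search for the tail (A3).** Suppose that the first summand is long, with tail $x$.

| Counters | Right-hand side |
|---|---|
| $m\le0$ | $\mathrm{go}(1,1)$ |
| $m>0,\ n\le0$ | $\mathrm{go}(m,1)$ |
| $m>0,\ n>0$ | $\mathbf{if}\ H_n(x)-m=0\ \mathbf{then}\ r\ \mathbf{else}\ \mathrm{go}(n-1,m+1)$ |

To define $r$, put $f^*=f[x:=K_n(m)]$. If the second summand is short, let

$$r=(n+m)+\mathrm{frac}(f^*+g).$$

Otherwise let $y$ be its tail. As a function of $y$, the term $g$ is a composition of translations and inversions, so there is a term $\bar g(z)$ for the inverse function. Define the terms

$$
\begin{gathered}
y^*=\bar g(1-f^*),\qquad i=D_{y^*},\qquad j=N_{y^*}\cdot D_{y^*},\qquad i'=D_{f^*},\qquad j'=N_{f^*}\cdot D_{f^*},\\
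h=H_{i'}(g),\qquad e'=\delta(h)+\delta(h+i')+\delta(h+j')+\delta((h+j')+i'),
\end{gathered}
$$

and let

$$
\begin{aligned}
r={}&\mathbf{if}\ H_i(y)-j=0\ \mathbf{then}\ (n+m)+\mathrm{frac}\bigl(f^*+g[y:=K_i(j)]\bigr)\\
&\mathbf{else\ if}\ e'=0\ \mathbf{then}\ (n+m)+K_{i'}(h+j')\ \mathbf{else}\ \ell .
\end{aligned}
$$

No tail occurs in $i,j,i',j'$ or in an argument of $\mathrm{frac}$. In a call, all variables of these terms are therefore instantiated by integers.

**Lemma 4.4 (validity).** *The schemes define a constrained program.*

*Proof.* The schemes cover all non-trivial calls, so only validity has to be checked. Let all variables take arbitrary rational values.

The elementary rules, (S2), (M1), (M2), (A2) and all steps to $\mathrm{go}$ follow from the ring laws and the identities $(x^{-1})^{-1}=x$, $(-x)^{-1}=-(x^{-1})$ and $(xy)^{-1}=x^{-1}y^{-1}$. Rules (D1) and (D2) follow by distinguishing $b=0$ from $b\ne0$. The constraint of (S1) says precisely that $-(t^{-1})=-1+(1+(t-1)^{-1})^{-1}$. Rule (A1) and the final else-branch of (U) follow from Lemma 4.2.

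Suppose that $e=0$ in (U). Then $c=b-1$ and $-(n+2)bc=G(m+M)\ne0$. So $b\notin\{0,1\}$, and $f+g=\theta(b)=1$.

Suppose that $H_n(x)=m$ in (A3). Then $x=K_n(m)$ by Lemma 4.3, so $f=f^*$. Likewise, $H_i(y)=j$ implies $y=K_i(j)$. This justifies both branches that use $\mathrm{frac}$. Finally, $i'>0$ and $f^*=j'/i'^2$ by Lemma 4.2. If $e'=0$, then neither $h$ nor $h+j'$ lies in $\{0,-i'\}$. Hence $g=K_{i'}(h)=h/i'^2$, and $K_{i'}(h+j')=(h+j')/i'^2=g+f$. ∎

### 4.3 Well-Foundedness of the Program

We prove convergence for larger and larger classes of calls. Trivial calls and base calls converge, so we pass over them without comment. Since $\theta$ takes only the values $0,1,2$, the term $\delta(v)$ converges whenever $\theta(v)$ does.

A call is *elementary* if it is the negation of an integer, a sum with at least one integer argument, a product of two integers, or the inverse of a non-negative number.

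**Lemma 4.5.** *Elementary calls converge.*

*Proof.* This is immediate for the negations and inverses, and for $n+0$, $n+1$ and $0+f$. It follows for $n+p$ by induction on $p$, and then for $n+(-p)$. The other elementary sums call only a sum of integers and a sum $a+f$, which is trivial or is $0+f$. Products of integers use (M1). They converge by induction on the first factor if it is non-negative, and hence also if it is negative. ∎

Whenever $\mathrm{go}(s,s')$ is evaluated, all its calls are elementary, apart from the sum with the new counters and the same $f,g$.

**Lemma 4.6.** *The following converge.*

1. *The terms $\delta(a)$ for integers $a\ge0$, and all integer terms at integer arguments.*
2. *The calls $a\cdot b^{-1}$ for integers $b\ge2$ and $a>-b$.*
3. *The term $\mathrm{frac}(s)$ at integer arguments for which $s$ is positive.*
4. *All sums of two short numbers.*

*Proof.* **1.** By Lemma 4.5 and the base calls, it suffices to treat $\theta(b)$ for $b\ge3$. Its only non-elementary call is $b^{-1}+(1+c^{-1})^{-1}$ with $c=b-1$. This is handled by (U), starting with the counters $(0,0)$.

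The first move leads to $(1,G(0))$. From $(s+1,G(s))$, the second counter decreases in steps of $M$ until it is no longer positive. It reaches $0$ if $M\mid G(s)$. Otherwise the counters move on to $(s+2,G(s+1))$. So we reach $(s+1,0)$ for the least $s\ge0$ with $M\mid G(s)$, and $s<M$ by Lemma 4.1.

Write $G(s)=kM$. The next move leads to $(-1,kM+s)$, and $k+1$ further moves lead to $(n,m)=(-k-2,\,s-M)$. Now the last line of (U) applies. Since $m+M=s$ and $n+2=-k$, we have $e=0$. The remaining calls are elementary calls and base calls.

**2.** Use lexicographic induction on $(b,a+b)$. The cases $a=0$ and $a=1$ are clear, and the test $\delta(b^2)$ converges by item 1. If $a>1$, the only other non-elementary call is $(a-b)\cdot b^{-1}$, where $a-b>-b$. If $a<0$, it is $b\cdot(a+b)^{-1}$, where $1\le a+b<b$. That call is trivial or is covered by the induction hypothesis.

**3.** Both $N_s$ and $D_s$ evaluate to positive integers, so items 1 and 2 apply.

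**4.** For (A1) this follows from item 3. For (U), the moves reach the last line from any initial counters: $M$ divides $G(s)$ for arbitrarily large $s$, so $n$ eventually becomes negative, and after that $m$ decreases until it is negative. The test and both branches of the last line converge by items 1 and 3. ∎

A sum of two non-integers is *special* if its value is an integer or one of its summands is short. Its *level* is the largest numerator of a tail of a summand, or $0$ if both summands are short. We show that the tests in (A3) need only special sums of lower level. For this purpose fix $q\ge2$, and let the *weight* $w(u)$ be the number of complete quotients $u_1,u_2,\dots$ with numerator at least $q$.

**Lemma 4.7.** *Let $u\in\mathbb Q$ and $n\in\mathbb Z$.*

1. *If the denominator of $u$ is less than $q$, then $w(u)=0$.*
2. *A special sum whose summands have weight at most $10$ has level less than $q$.*
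3. *We have $w(u+n)=w(u)$, $w(-u)\le w(u)+2$ and $w(u^{-1})\le w(u)+5$. If $u\ge0$, then $w(u^{-1})\le w(u)+1$.*

*Proof.* Items 1 and 2 hold because the numerators of $u_1,u_2,\dots$ decrease and the first of them is the denominator of $u$.

Adding an integer does not change the complete quotients. Inversion puts $u$ in front of them if $u>1$, removes the first one if $0<u<1$, and changes nothing if $u\in\{0,1\}$.

Negating an integer leaves the weight $0$. For $u=n+1/t$ with $t>1$, the first complete quotient of $-u$ is $1+(t-1)^{-1}$. Hence

$$w(-u)\le1+w\bigl((t-1)^{-1}\bigr)\le2+w(t)\le2+w(u).$$

For $u<0$, the bound on $w(u^{-1})$ now follows from $u^{-1}=-((-u)^{-1})$. ∎

**Lemma 4.8.** *Special sums converge.*

*Proof.* Use induction on the level $q$. Level $0$ is Lemma 4.6(4). Otherwise $q\ge2$. By the induction hypothesis and Lemmas 4.5 and 4.7(2):

$(*)$ A sum of two numbers of weight at most $10$ converges if it is elementary or special.

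We draw three consequences.

(i) *If $w(u)\le8$, then the call $-u$ converges.* We may assume that $u=n+1/t$ with $t>1$, so $w(t)\le8$. The test of (S1) succeeds. Apart from elementary calls and base calls, the only call is the outer sum of $\theta(t)$. It has value $1$, and its summands have weight at most $w(t)+2$. So $(*)$ applies.

(ii) *If $w(u)\le5$, then the call $u^{-1}$ converges.* We may assume that $u<0$. Rule (S2) negates $u$, inverts a positive number, and negates a number of weight at most $8$. So (i) applies.

(iii) *If $x>1$ has numerator at most $q$, and $i\ge1$ and $j$ are integers, then $\delta(H_i(x)-j)$ converges.* The denominator of $x$ is less than $q$, so $w(x)=0$. The number $z=(x^{-1}+i)^{-1}$ is obtained by elementary calls and has weight at most $2$. Its negation converges by (i) and has weight at most $4$. The number $i^{-1}$ is $1$ or is short, and has weight at most $1$. So the sum $i^{-1}+(-z)$ converges by $(*)$. Its value is positive, and the remaining calls of $H_i(x)-j$ are elementary.

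The resulting value $v=i^2x-j$ again has denominator less than $q$, so $w(v)=0$. In $\theta(v)$, inversion is applied to numbers of weight $0$, $0$ and at most $5$. These calls converge by (ii). The outer sum has an integer value and summands of weight at most $10$, so it converges by $(*)$. The other calls of $\theta(v)$ are elementary. This proves (iii).

Now take a special sum of level $q$. Rule (A2) preserves both specialness and level, so we may assume that the first summand is long and (A3) applies. As long as the tests fail, the counters run through the pairs of positive integers diagonal by diagonal, and they visit all but finitely many of them. By Lemma 4.3 the test succeeds exactly when $m=n^2x$, which holds for infinitely many pairs. So the branch $r$ is reached after finitely many moves. All tests on the way converge by (iii).

If the second summand is short, then $r$ converges by Lemma 4.6(3). Otherwise the sum is an integer, which means that $f+g=1$. Then $y^*=y$, and so $j=i^2y=H_i(y)$. The terms $i$ and $j$ converge by Lemma 4.6(1). The first test of $r$ converges by (iii), and it succeeds. The selected branch converges by Lemma 4.6(3). ∎

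**Theorem 4.9.** *The constrained program of Section 4.2 is well-founded.*

*Proof.* For $t>1$, every call of $\theta(t)$ is elementary or special, and the test of (S1) succeeds. So all negations converge, and by (S2) so do all inverses. Every sum in $\theta(v)$, $H_i(v)$ and $K_i(v)$ is elementary or special, for any $v\in\mathbb Q$ and any integer $i\ge1$. Hence these terms converge, and so does $\delta(v)$.

The only sums left are those of two long numbers. As in Lemma 4.8, rule (A3) reaches $r$ after finitely many convergent tests. Both tests in $r$ and both of its then-branches converge, by the previous paragraph and Lemma 4.6. The final branch $\ell$ is never selected: the numbers $i'$, $j'=i'^2f$ and $h=i'^2g$ are positive, so $e'=0$. Thus all sums converge.

Consider a product $a\cdot v$ with $a\in\mathbb Z$. If $v$ is not of the form $b^{-1}$ with an integer $b\ge2$, then (M1) applies. The call converges by induction on $a$ for $a\ge0$, and hence also for $a<0$. If $v=b^{-1}$ and $a>-b$, use Lemma 4.6(2). If $v=b^{-1}$ and $a\le-b$, then (D2) leads to the product $b\cdot(a+b)^{-1}$. Its second factor is not positive, so it has just been treated.

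The remaining products use (M2). They converge by induction on the denominator of the first factor, since $t$ has a smaller denominator than $n+1/t$. ∎

## 5 Ground-Completeness and Its Limits

Combining the two preceding sections gives the main result.

**Theorem 5.1 (ground-complete specification).** *There is a finite left-linear TRS over $\{0,1,+,\cdot,-,{}^{-1}\}$ that is terminating and ground confluent, and whose rules, read as equations, have the initial algebra $\mathbb Q_0$.*

*Proof.* Theorems 4.9, 3.3 and 3.5 give a finite, left-linear, terminating TRS with valid rules whose ground normal forms are the numerals. Every maximal reduction of a ground term $t$ therefore ends in the numeral of $[\![t]\!]$. This gives ground confluence. It also shows that two ground terms are convertible exactly when they have the same value. Every rational number is the value of a ground term, so the initial algebra is $\mathbb Q_0$. ∎

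With hidden functions one can obtain orthogonal systems [7]. Without them this is impossible.

**Theorem 5.2 (overlaps are necessary).** *Let $\mathcal R$ be any finite, terminating, ground confluent TRS over $\Sigma$ with initial algebra $\mathbb Q_0$. Then a proper non-variable subterm of some left-hand side unifies with a renamed left-hand side. In particular, $\mathcal R$ is not orthogonal.*

*Proof.* Each rational number is the value of exactly one ground normal form. Suppose that there is no overlap as stated.

We first show that all arguments of left-hand sides are variables or ground terms. Otherwise, choose a minimal proper subterm $s$ of a left-hand side that is neither. The arguments of $s$ are variables or ground terms, and the latter are normal forms because there are no overlaps. For the same reason, $s\sigma$ is a normal form whenever $\sigma$ maps variables to ground normal forms. By uniqueness of normal forms, $s$ defines an injective function of its variables.

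This excludes $x+y$, $x\cdot y$, $x\cdot x$ and products with a ground factor of value $0$. Each remaining possibility has one variable and defines a bijection of $\mathbb Q$. Hence every ground normal form is of the form $s\sigma$, and so contains a smaller one. This is impossible.

Now choose distinct ground normal forms $v,w$ that are larger than all left-hand sides. The terms $v+w$ and $w+v$ have the same value, so one of them is reducible at the root. The left-hand side used can only be $x+y$ with distinct variables. So no ground normal form contains $+$. The same argument applies to multiplication. All ground normal forms then have values in $\{0,1,-1\}$, a contradiction. ∎

**Remark 5.3.** The system constructed for Theorem 5.1 is not confluent on terms with variables. Let $s+0\to s$ be the rule of the plain program that adds $0$ to large positive integers. Then $(s+0)\cdot1$ has the two distinct normal forms $\lceil s\rceil\cdot1$ and $1\cdot(\lceil s\rceil+0)$.

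## 6 Related Work

Bergstra and Tucker [7] characterized the computable data types by finite complete TRSs with hidden functions. Moss [15] specified rational arithmetic with a single hidden function. Contejean, Marché and Rabehasaina [10] gave rewrite systems for rational arithmetic over a richer signature. For the ring of integers, a ground-complete system without hidden functions appears in [6]. We know of no earlier one for $\mathbb Q_0$.

The specification in [8] uses sums of four squares to express that positive integers are invertible. Hirshfeld's improvement is reported in [5]. Bergstra and Bethke [3] use instead a polynomial in one variable that has a root modulo every prime but no rational root. Our use of $G$ follows their idea. In their setting it is enough that a root exists, whereas (U) has to find one by rewriting. Expressing case distinctions through the idempotent $x\cdot x^{-1}$ is also standard for these algebras [4]. Theorem 3.3 adds the substitution that keeps the unselected branch finite.

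Logically constrained rewriting is due to Kop and Nishida [14]. Explicit sets of logical variables and the semantics in extended models are due to Aoto, Nishida and Schöpf [1]. In that framework the values and their operations are built in, while here they are the things to be defined. We use its distinction between the two kinds of variables, but none of its theorems.

Transformations that enforce a restricted evaluation order usually introduce marker symbols, as in [11]. In Definition 3.4, multiplication by $1$ on the left and on the right plays this role. The proof of Theorem 3.5 is a computability argument in the style of Tait [16]. Gramlich [12] showed that innermost termination implies termination for locally confluent overlay systems. By Theorem 5.2, that criterion applies to no solution of the present problem.

## 7 Conclusion

We have shown that the rational numbers have a finite, left-linear, terminating and ground confluent specification without hidden functions, and that no such specification is orthogonal. The proof treats termination for value instances separately from validity for arbitrary instances. It then removes the constraints and the restriction to values using only the field operations.

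The resulting system is very large and slow, and we have made no attempt to optimize it. Whether some finite terminating specification of $\mathbb Q_0$ over $\Sigma$ is confluent on all terms with variables remains open.

## A Omitted Proofs

**Proof of Lemma 4.1.** None of $13$, $17$, $221$ is a square in $\mathbb Q$. So $G(x)$ is the square of a non-zero number.

For the second claim, by the Chinese remainder theorem it suffices to find a root modulo each power of each prime $p$.

- If $p\notin\{2,13,17\}$, then one of $13$, $17$ and $221=13\cdot17$ is a non-zero square modulo $p$, since the Legendre symbol is multiplicative.
- For $p=13$ and $p=17$ we have $17\equiv2^2\pmod{13}$ and $13\equiv8^2\pmod{17}$.

In these cases Hensel's lemma lifts the square root to all powers of $p$. Finally, $17\equiv1\pmod 8$, so $17$ is a square modulo every power of $2$. ∎

**Proof of Lemma 4.2.** Define the pair $(N_s,D_s)$ by induction on $s$. For a variable or constant $s$ take $(s,1)$. If $s$ and $s'$ have the pairs $(N,D)$ and $(N',D')$, take

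$$
\begin{array}{ll}
(N\cdot D'+N'\cdot D,\ D\cdot D') & \text{for } s+s',\\
(N\cdot N',\ D\cdot D') & \text{for } s\cdot s',\\
(-N,\ D) & \text{for } -s,\\
(N\cdot D,\ N^2+\delta(N^2)) & \text{for } s^{-1}.
\end{array}
$$

The first three cases are the usual rules for fractions with positive denominators. The last pair evaluates to $(0,1)$ if $N=0$, and to $(ND,N^2)$ otherwise. In both cases its second component is positive and the quotient equals $s^{-1}$. ∎

**Proof of Lemma 4.3.** The map $H_i$ applies, in this order, inversion, addition of $i$, subtraction from $i^{-1}$, inversion, and subtraction of $i$. Each of these is a permutation of $\mathbb Q$, and $K_i$ applies their inverses in the opposite order.

Let $i\ne0$ and $y\notin\{0,-1/i\}$. Then

$$
(y^{-1}+i)^{-1}=\frac{y}{1+iy},\qquad \frac1i-\frac{y}{1+iy}=\frac1{i(1+iy)},
$$

and so $H_i(y)=i(1+iy)-i=i^2y$. For $z\notin\{0,-i\}$ we may apply this to $y=z/i^2$. It gives $H_i(z/i^2)=z$, that is, $K_i(z)=z/i^2$. ∎
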